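\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[text={6.5in,9in},centering]{geometry}

\newcommand{\sB}{\mathscr{B}}\newcommand{\sE}{\mathscr{E}}\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}\newcommand{\sH}{\mathscr{H}}\newcommand{\sL}{\mathscr{L}}
\newcommand{\sO}{\mathscr{O}}\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\C}{\mathbb{C}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\map}{\dashrightarrow}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem{setup}[thm]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title{Projectively flat and parabolic foliations on non-uniruled manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the structure of regular foliations with numerically projectively flat tangent bundle, of rank at least $2$ and of any codimension, on non-uniruled complex projective manifolds: they are families of linear foliations on \'etale quotients of abelian varieties. We obtain a similar description of singular foliations by curves with parabolic leaves that admit a minimal model. The main new tool is a cohomological criterion for the leaves of a foliation on a compact K\"ahler manifold to be parabolic.
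\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $X$ be a complex projective manifold of dimension $n\ge 2$ with an ample divisor $H$. A vector bundle $\sE$ of rank $r$ is \emph{numerically projectively flat} if $\mathrm{S}^r\sE\otimes\det\sE^*$ is numerically flat. Equivalently, $\sE$ is semistable and
$$c_2(\sE)\cdot H^{n-2}=\frac{r-1}{2r}\,c_1(\sE)^2\cdot H^{n-2}.$$
Jahnke and Radloff \cite{JR} showed that $T_X$ has this property only when $X$ is an \'etale quotient of an abelian variety. Druel \cite{Dr1} extended their theorem to regular foliations of codimension $1$ in dimension $n\ge4$, up to one undecided case in which $K_X$ is ample. We treat every codimension, for manifolds that are not uniruled.

\begin{thm}\label{thm:main}
Let $X$ be a non-uniruled complex projective manifold, and let $\sF\subseteq T_X$ be a regular foliation of rank at least $2$. Suppose that $\sF$ is numerically projectively flat. Then there is an almost holomorphic fibration $f\colon X\map Y$ with the following properties.
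\begin{enumerate}
\item The foliation $\sF$ is tangent to the fibers of $f$.
\item A general fiber $V$ has a finite \'etale cover $\gamma\colon A\to V$ such that $A$ is an abelian variety and $\gamma^{-1}\sF$ is a linear foliation.
\end{enumerate}
\end{thm}

In particular $\kappa(X)\le\operatorname{codim}\sF$, and case (4) of \cite[Theorem 1.1]{Dr1} is empty. The assumption on $X$ cannot be dropped. For every $r$ there is a regular foliation isomorphic to $\sO(-1)^{\oplus r}$, with Zariski dense leaves, on the product of $\PP^r$ and an abelian variety (Example \ref{ex:uniruled}).

In rank $1$ projective flatness is no condition at all, and its place is taken by the conformal type of the leaves. Call a foliation by curves, possibly singular, \emph{parabolic} if the leaf through almost every point is uniformized by $\C$.

\begin{thm}\label{thm:parabolic}
Let $\sF$ be a parabolic foliation by curves on a non-uniruled complex projective manifold $X$.
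\begin{enumerate}
\item The foliation $\sF$ is tangent to the Iitaka fibrations of $K_X$, $K_\sF$ and $K_X+K_\sF$, whenever these exist.
\item Suppose that, on some smooth projective modification of $X$, the canonical class of the foliation is numerically the sum of a nef and an effective $\mathbb{Q}$-divisor. Then through a general point of $X$ passes an $\sF$-invariant subvariety $V$, with a dominant generically finite map $A\map V$ from an abelian variety under which $\sF$ pulls back to a linear foliation.
\end{enumerate}
\end{thm}

The hypothesis in (2) holds if $\sF$ is regular, if $\kappa(K_\sF)\ge0$, or if $\sF$ has a birational model with canonical singularities and nef canonical class. By McQuillan's minimal model theorem \cite{McQ3}, such a model exists when $\sF$ has canonical singularities. Together with \cite{MP}, this covers all foliations by curves on non-uniruled threefolds.

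The link between the two theorems is the following criterion. Affine structures are recalled in \S\ref{sub:affine}.

\begin{thm}\label{thm:complete}
Let $P$ be a compact K\"ahler manifold, and let $\sG\subset\sH$ be regular foliations of ranks $1$ and $r\ge2$. Suppose that $c_1(\sH)-r\,c_1(\sG)$ is represented by a closed real $(1,1)$-form whose kernel contains $\sG$. Then $\sG$ carries a complete affine structure. In particular, all its leaves are uniformized by $\C$.
\end{thm}

Theorem \ref{thm:main} and Theorem \ref{thm:parabolic}(2) rely on the generalised abundance theorem and on the existence of minimal models, both proved in recent preprints \cite{O1,O2}. These enter only through Lemma \ref{lem:abundance}. Theorem \ref{thm:parabolic}(1), Theorem \ref{thm:complete} and the exclusion of manifolds of general type (Corollary \ref{cor:tangent}) do not depend on them.

\subsection*{Previous results}
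The case $K_\sF\equiv0$ of Theorem \ref{thm:main} is due to Pereira and Touzet \cite{PT}, and our proof is a reduction to it. The theorem of Jahnke and Radloff was extended to klt varieties in \cite{GKP}. Projective flatness in the transverse direction is studied in \cite{Dr2}. The arguments of \cite{Dr1} rest on the vanishing of the square of the normal bundle, which is special to codimension $1$. We take from that paper the idea of studying the nef reduction of $K_\sF$.

On surfaces, parabolic foliations are described by the classification of Brunella and McQuillan \cite{Br1,McQ2}. In any dimension, Brunella \cite{Br2} proved that their leaves can be uniformized simultaneously. That is our starting point for Theorem \ref{thm:parabolic}.

\subsection*{Structure of the paper}
Section \ref{sec:notation} collects the results we quote. In Section \ref{sec:complete} we prove Theorem \ref{thm:complete}, and use it to attach to $\sF$ a parabolic foliation on a projective space bundle over $X$. In Section \ref{sec:integrals} we show that adjoint linear systems give first integrals of parabolic foliations. It follows that some nonzero subbundle of $\sF$ is tangent to the nef reduction of $K_\sF$. Section \ref{sec:nef} shows that all of $\sF$ is then tangent to it. The proofs are completed in Section \ref{sec:proofs}.

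\section{Notation, conventions, and quoted results}\label{sec:notation}

\subsection{Conventions}
Varieties are complex, manifolds are connected, and a fibration has connected general fibers. A projective manifold $X$ is non-uniruled if and only if $K_X$ is pseudo-effective \cite{BDPP}. A foliation is a saturated involutive subsheaf $\sF\subseteq T_X$. It is regular if it is a subbundle, and $K_\sF=-c_1(\sF)$. Leaves are taken in the complement of the singular set.

We put $dd^c=\frac{i}{\pi}\partial\bar\partial$. Jensen's formula then reads
$$\int_0^{2\pi}w(Re^{i\theta})\frac{d\theta}{2\pi}-w(0)=\int_0^R\frac{ds}{s}\int_{|z|<s}dd^cw .$$

\subsection{Flatness conditions}
A vector bundle is numerically flat if it is nef and its dual is nef. A numerically projectively flat bundle with $c_1\equiv0$ is numerically flat.

\begin{thm}[{\cite[Theorem 1.1]{JR}, see also \cite[\S2]{Dr1}}]\label{thm:JR}
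Let $\sF$ be a numerically projectively flat bundle of rank $r$ on a projective manifold. Its pull-back to any smooth complete curve is semistable. Moreover, it contains a hermitian projectively flat subbundle $\sE$ of rank $e\ge1$ with $\frac1e c_1(\sE)\equiv\frac1r c_1(\sF)$.
\end{thm}

We use Simpson's correspondence for bundles with zero Higgs field.

\begin{thm}[{\cite[\S3]{Si}, \cite[Theorem 1.18]{DPS}}]\label{thm:simpson}
Numerically flat bundles on a projective manifold $Z$ form an abelian category, whose semisimple objects are the hermitian flat bundles. There is an exact, fully faithful functor $\sE\mapsto\mathbb{E}$ to local systems, with $\mathbb{E}\otimes\sO_Z\cong\sE$. It is compatible with tensor products, duals and pull-backs, its image is closed under subobjects, and it sends a hermitian flat bundle to its unitary local system.

If $\sE$ is hermitian flat, an extension of $\sO_Z$ by $\sE$ with class $\delta\in H^1(Z,\sE)$ is sent to the extension whose class is $\delta\in H^{0,1}(Z,\mathbb{E})\subseteq H^1(Z,\mathbb{E})$.
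\end{thm}

\begin{thm}\label{thm:PT}
Let $Z$ be a non-uniruled projective manifold and $\sF\subseteq T_Z$ a numerically flat subbundle.
\begin{enumerate}
\item \cite[\S5]{LPT} The bundle $\sF$ is a foliation and a direct summand of $T_Z$.
\item \cite{PT} After a finite \'etale cover of $Z$, the Zariski closure of a very general leaf is an abelian variety.
\end{enumerate}
\end{thm}

Applying (1) to the numerically flat subbundles of $\sF$ shows that $\sF$ is hermitian flat. In (2) the foliation is linear on the abelian variety, since a numerically flat subbundle of a trivial bundle is constant.

\subsection{Affine structures}\label{sub:affine}
Let $\sG$ be a foliation by curves on a complex manifold $P$. An \emph{affine structure} on $\sG$ is a holomorphic partial connection $\nabla\colon\sG\to\sG^*\otimes\sG$; see \cite{DG}.

Let $\pi\colon G\to P$ be the complement of the zero section in the total space of the line bundle $\sG$. Take a local generator $v$ of $\sG$, write $\nabla_vv=bv$, and let $\xi$ be the corresponding fiber coordinate. The vector fields $\xi v-b\xi^2\partial_\xi$ glue to a holomorphic vector field on $G$. We denote its trajectories by $z\mapsto\Phi_z(\xi)$ and call $\gamma_\xi(z):=\pi(\Phi_z(\xi))$ a \emph{geodesic}. The velocity of a geodesic is $\nabla$-parallel, and $\gamma_{c\xi}(z)=\gamma_\xi(cz)$.

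The structure is \emph{complete} if all trajectories are defined on $\C$. It is \emph{almost complete} if this holds for almost every $\xi\in G$.

\begin{lemma}\label{lem:brunella}
A parabolic foliation by curves $\sF$ on a non-uniruled projective manifold $X$ has an almost complete affine structure, and $K_\sF$ is pseudo-effective.
\end{lemma}

\begin{proof}
The second assertion is \cite[Theorem 1.1]{Br2}. Let $S$ be a small transversal to $\sF$. By \cite[\S\S4, 6 and Theorem 8.1]{Br2}, the uniformizations of the leaves through $S$ fit into a meromorphic map $S\times\C\map X$. This map extends the inclusion of $S=S\times\{0\}$, and it is a local biholomorphism away from its indeterminacy set.

The affine structures that the leaves inherit from $\C$ therefore define a holomorphic partial connection off the singular set of $\sF$. It extends to $X$ by Hartogs' theorem. The indeterminacy set has codimension at least $2$, so it misses almost every line $\{s\}\times\C$. Those lines give complete trajectories.
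\end{proof}

\subsection{Abundance}
Let $(X,B)$ be a projective klt $\mathbb{Q}$-pair with $K_X+B$ pseudo-effective, and let $M$ be a nef $\mathbb{Q}$-Cartier divisor. We use the following three results.
\begin{itemize}
\item The generalized pair $(X,B+M)$ has a minimal model \cite{O2}.
\item Consequently, if $X$ is $\mathbb{Q}$-factorial, a $(K_X+B+M)$-MMP with scaling of an ample divisor terminates \cite{HL}.
\item If $K_X+B+M$ is nef, it is numerically equivalent to a semiample divisor \cite{O1}. This was conjectured by Lazi\'c and Peternell \cite{LP}.
\end{itemize}
They combine in a standard way.

\begin{lemma}\label{lem:abundance}
Let $X$ be a non-uniruled projective manifold, $M$ a nef $\mathbb{Q}$-divisor and $N$ an effective $\mathbb{Q}$-divisor. There are a birational contraction $\varphi\colon X\map X'$ onto a $\mathbb{Q}$-factorial klt variety and a fibration $h\colon X'\to Y$ such that the following hold.
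\begin{enumerate}
\item The divisors $M$ and $\varphi_*M$ have the same pull-back to a common resolution.
\item The divisors $K_{X'}$, $\varphi_*M$ and $\varphi_*N$ are numerically trivial on a general fiber of $h$.
\item Every element of $\C(Y)\subseteq\C(X)$ is a ratio of two sections of a line bundle $\sL$ on $X$ such that $d(K_X+M+N)-c_1(\sL)$ is pseudo-effective for some $d>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $M$ is Cartier. Choose a rational number $0<\varepsilon<1$ with $(X,\varepsilon N)$ klt, and an integer $t>2\dim X$. Set $D:=K_X+\varepsilon N+tM$, and let $\varphi$ be a terminating $D$-MMP. By the bound on the length of extremal rays, each step is $M$-trivial, and $M$ remains nef and Cartier. This gives (1).

By \cite{O1}, we have $\varphi_*D\equiv h^*H$ for a fibration $h$ and an ample $\mathbb{Q}$-divisor $H$. The three summands of $\varphi_*D$ are pseudo-effective on a general fiber, and their sum is numerically trivial there. This gives (2).

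A rational function on $Y$ is a ratio of two sections of some multiple $kH$. Let $\sL$ be the birational transform of $h^*(kH)$ on $X$. Then $kD-c_1(\sL)$ is pseudo-effective, because $\varphi$ is $D$-negative. The divisor $t(K_X+M+N)-D$ is pseudo-effective as well, and (3) follows.
\end{proof}

\subsection{The standard setting}

\begin{setup}\label{setup}
Let $X$ be a complex projective manifold, and let $\sF\subseteq T_X$ be a regular, numerically projectively flat foliation of rank $r\ge2$. Fix a subbundle $\sE\subseteq\sF$ of rank $e\ge 1$ as in Theorem \ref{thm:JR}.
\end{setup}

The next lemma is proved in \cite{Dr1} in codimension $1$, by essentially the same argument.

\begin{lemma}\label{lem:nef}
In Setup \ref{setup}, the divisor $K_\sF$ is nef.
\end{lemma}

\begin{proof}
Suppose that $K_\sF\cdot C<0$ for some curve $C$. Then $\sF|_C$ is ample by semistability, so $\sF$ has a compact rationally connected leaf \cite{KST}. This leaf has dimension at least $2$ and numerically projectively flat tangent bundle, which contradicts the theorem of Jahnke and Radloff.
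\end{proof}

\section{Completeness of affine structures}\label{sec:complete}

This section is devoted to Theorem \ref{thm:complete}. The idea is to flow each point until its geodesic disc has area $k$. This produces a closed semipositive form whose class grows only linearly with $k$, and which controls the derivative of the holonomy. The hypothesis forces the holonomy to grow at least as fast as the speed of the geodesics, so the speed cannot blow up.

The forms are obtained by Kiselman's partial Legendre transform \cite{Ki}. The linear growth of their classes is an instance of the Duistermaat--Heckman principle.

\begin{proof}[Proof of Theorem \ref{thm:complete}]
Fix a K\"ahler form $\omega$ and use it to measure subquotients of $T_P$. The letters $c$ and $C$ denote positive constants that depend only on these data.

\medskip
\noindent\textit{Step 1. The affine structure.}
Set $\sQ:=\sH/\sG$. This subbundle of the normal bundle $T_P/\sG$ is preserved by the Bott connection of $\sG$, since $\sH$ is involutive.

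By the $dd^c$-lemma, the line bundle $\sB:=\det\sQ\otimes\sG^{\otimes(1-r)}$ has a hermitian metric whose curvature form contains $\sG$ in its kernel. Its Chern connection therefore restricts to a \emph{holomorphic} partial connection along $\sG$. Together with the Bott connection on $\det\sQ$, this gives a partial connection on $\sG^{\otimes(r-1)}$, and hence an affine structure on $\sG$.

Let $q$ be a Bott-parallel section of $\det\sQ$ along a geodesic $\gamma$. Then $q\otimes\dot\gamma^{\otimes(1-r)}$ is parallel in $\sB$, so it has constant norm. Since $P$ is compact,
$$\frac{|q(z)|}{|q(0)|}\ge c\left(\frac{|\dot\gamma(z)|}{|\dot\gamma(0)|}\right)^{r-1}.$$
Let $v$ be a local generator of $\sG$, and put $\Psi_z(x):=\gamma_{v(x)}(z)$. On $T_P/\sG$, the differential $d\Psi_z$ induces parallel transport for the Bott connection. A linear map between hermitian spaces of dimension $r-1$ has norm at least $|\det|^{1/(r-1)}$. Applying this to $\sQ$ gives
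\begin{equation}\label{eq:holonomy}
\|d\Psi_z(x)\|\ \ge\ c\,\frac{|\dot\gamma_{v(x)}(z)|}{|v(x)|}.
\end{equation}

\medskip
\noindent\textit{Step 2. Maximal geodesic discs have infinite area.}
Let $e^{t_\infty(x)}\in(0,\infty]$ be the radius of the largest disc centered at $0$ on which $\gamma=\gamma_{v(x)}$ is defined. On the open set $\{t<t_\infty(x)\}$, consider the smooth functions
$$a(x,t):=\int_{|z|<e^t}\gamma_{v(x)}^*\omega,\qquad T(x,t):=\int_{-\infty}^ta(x,s)\,ds .$$
We claim that $a(x,t)\to\infty$ as $t\to t_\infty(x)$. Suppose that the area stays bounded.

If $t_\infty(x)=\infty$, removal of singularities \cite[Theorem 4.1.2]{MS} extends $\gamma$ to a nonconstant map $\PP^1\to P$ tangent to $\sG$. Then $\gamma^*\sG$ has degree at least $2$ and carries a holomorphic connection, which is absurd.

If $t_\infty(x)<\infty$, let $\delta(z)$ be the distance from $z$ to the boundary circle. The area of $\gamma$ on the disc of center $z$ and radius $\delta(z)$ tends to $0$ with $\delta(z)$. By the mean value inequality for discs of small area \cite[Lemma 4.3.1]{MS}, so does $\delta(z)|\dot\gamma(z)|$. By compactness of $P$, a geodesic with initial velocity $\xi$ is defined for times $|z|<c/|\xi|$. Hence $\gamma$ extends to the disc of center $z$ and radius $2\delta(z)$ for all $z$ near the boundary. This contradicts the definition of $t_\infty(x)$, and the claim follows.

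\medskip
\noindent\textit{Step 3. The forms $\omega_k$.}
We have $\partial_ta>0$. By Step 2, for each $k>0$ the equation $a(x,t)=k$ has a unique solution $t_k(x)$. It is smooth in $(x,k)$ and increases to $t_\infty(x)$ as $k\to\infty$. Define
$$\psi_k(x):=\min_t\big(T(x,t)-kt\big)=T(x,t_k(x))-k\,t_k(x).$$
Replacing $v$ by $gv$ replaces $t_k$ by $t_k-\log|g|$, and $\psi_k$ by $\psi_k+k\log|g|$. Therefore
$$\rho_k:=|v|^2e^{2t_k}\qquad\text{and}\qquad\omega_k:=\omega+dd^c\psi_k$$
are globally defined on $P$, and $[\omega_k]=[\omega]-k\,c_1(\sG)$.

We now compute $\omega_k$. Take a potential for the pull-back of $\omega$ under $(x,z)\mapsto\Psi_z(x)$, on the product of a small ball and a disc. Jensen's formula in $z$ gives, for fixed $t$,
\begin{equation}\label{eq:mean}
\omega+dd^c_xT(\cdot,t)=\int_0^{2\pi}\Psi_{e^{t+i\theta}}^*\,\omega\ \frac{d\theta}{2\pi}.
\end{equation}
Fix $k$ and $x_0\in P$. After multiplying $v$ by the exponential of a linear function, we may assume that $dt_k(x_0)=0$. Put $t_0:=t_k(x_0)$. Since $t_k(x)$ is a critical point of $t\mapsto T(x,t)-kt$,
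$$\psi_k(x)-\big(T(x,t_0)-kt_0\big)=O\big(|t_k(x)-t_0|^2\big)=O\big(|x-x_0|^4\big).$$
So $\omega_k(x_0)$ is the value at $x_0$ of the right-hand side of \eqref{eq:mean}, for $t=t_0$. In particular $\omega_k\ge0$.

Let $I$ be the mean of $|\dot\gamma_{v(x_0)}|^2$ on the circle $|z|=e^{t_0}$. By \eqref{eq:holonomy}, we have $\operatorname{tr}_\omega\omega_k(x_0)\ge c\,I/|v(x_0)|^2$. On the other hand, $\partial_ta(x_0,t_0)=2\pi e^{2t_0}I$, so that $\partial_k\rho_k(x_0)=|v(x_0)|^2/(\pi I)$. Thus $\operatorname{tr}_\omega\omega_k\ge c/\partial_k\rho_k$ everywhere on $P$. With $m:=\dim P$, integration gives
\begin{equation}\label{eq:key}
\int_P\frac{\omega^m}{\partial_k\rho_k}\ \le\ C\int_P\omega_k\wedge\omega^{m-1}\ \le\ C(1+k).
\end{equation}

\medskip
\noindent\textit{Step 4. Conclusion.}
Fix $M>0$, and let $B$ be the set of points at which $\rho_k\le M$ for all $k$. By the Cauchy--Schwarz inequality and \eqref{eq:key},
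$$\frac{\operatorname{vol}(B)^2}{1+k}\le C\int_B\partial_k\rho_k\ \omega^m .$$
The integral of the right-hand side over $k\in(0,\infty)$ is finite. Hence $\operatorname{vol}(B)=0$, and $t_\infty=\infty$ almost everywhere.

On a small ball, let $\phi\ge0$ be a potential of $\omega$. The functions
$$\frac{\phi+\psi_k}{k}=\min_t\Big(\frac{\phi+T(\cdot,t)}{k}-t\Big)$$
are plurisubharmonic, and they decrease to $-t_\infty$ as $k\to\infty$. The limit is either locally integrable or identically $-\infty$. So $t_\infty=\infty$ everywhere, and the affine structure is complete.

Every leaf now contains an entire curve. No leaf is $\PP^1$, which has no affine structure. Hence all leaves are uniformized by $\C$.
\end{proof}

\begin{cor}\label{cor:geodesic}
In Setup \ref{setup}, let $p\colon P\to X$ be the bundle of lines in $\sE$. There are a regular foliation by curves $\sG$ on $P$ with a complete affine structure, and a closed real $(1,1)$-form $\beta$ whose kernel contains $\sG$, such that
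\begin{enumerate}
\item $dp$ maps $\sG$ isomorphically onto the tautological subbundle of $p^*\sE$;
\item $c_1(K_\sG)=\frac1r\,p^*c_1(K_\sF)+[\beta]$ and $c_1(K_P)=p^*c_1(K_X)-e[\beta]$.
\end{enumerate}
In particular, every point of $X$ lies on an entire curve tangent to $\sF$.
\end{cor}

\begin{proof}
The bundle $P$ is flat, with monodromy in $\mathrm{PU}(e)$. The Fubini--Study forms on its fibers define a closed form $\beta$ whose kernel is the horizontal foliation, and $c_1(T_{P/X})=e[\beta]$. Let $\sH\cong p^*\sF$ be the horizontal lift of $\sF$. It is a regular foliation. Let $\sG\subseteq p^*\sE\subseteq\sH$ be the tautological line bundle.

The Euler sequence gives $\det T_{P/X}\cong\sG^{\otimes-e}\otimes p^*\det\sE$, and (2) follows. Then $c_1(\sH)-r\,c_1(\sG)=r[\beta]$, so Theorem \ref{thm:complete} applies.
\end{proof}

\section{First integrals of parabolic foliations}\label{sec:integrals}

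In this section we apply value distribution theory to the geodesic flow. The argument is in the spirit of the volume estimates of Kobayashi and Ochiai \cite{KO} and of McQuillan's tautological inequality \cite{McQ1}. The extra ingredient is that the flow is injective. This gives error terms that involve only the speed of the geodesics, and not their characteristic function.

Let $\sG$ be a foliation by curves on a projective manifold $P$. For $\alpha,\alpha'\in H^{1,1}(P,\mathbb{R})$, write $\alpha\preceq\alpha'$ if $\alpha'-\alpha$ is the sum of a pseudo-effective class and the class of a smooth closed real $(1,1)$-form that restricts to zero on the leaves.

\begin{prop}\label{prop:integrals}
Suppose that $\sG$ has an almost complete affine structure, that $0\preceq K_P$, and that $0\preceq K_\sG$. Let $\sL$ be a line bundle with $c_1(\sL)\preceq d(K_P+K_\sG)$ for some $d>0$. Then the ratio of any two nonzero sections of $\sL$ is constant along the leaves of $\sG$.
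\end{prop}

\begin{proof}
Suppose that $u=s_1/s_0$ is a ratio that is not constant along the leaves. Then
$$\sigma:=(s_0\,ds_1-s_1\,ds_0)|_\sG\in H^0(P,\sG^*\otimes\sL^{\otimes2})$$
is nonzero. Choose smooth hermitian metrics on $\sG$, $\sL$ and $K_P$, and scale the sections so that $|\sigma|\le1$ and $|s_0|^2+|s_1|^2\le1$. The form $d\xi/\xi$ identifies $K_G$ with $\pi^*K_P$, so the metric on $K_P$ defines a volume form $\mu$ on $G$.

\medskip
\noindent\textit{Step 1. Characteristic functions.}
Choose a compact set $U\subset G$ of positive measure, on which $\sigma$ does not vanish, and all of whose points have complete trajectories. For a function $w$ on $U\times\C$, let $\langle w\rangle=\langle w\rangle_R$ be its mean over $U\times\{|z|=R\}$ with respect to $\mu\otimes d\theta$. Functions on $P$ are evaluated at $\gamma_\xi(z)$. For a smooth closed real $(1,1)$-form $\alpha$, set
$$T_\alpha(R):=\frac{1}{\mu(U)}\int_U\Big(\int_0^R\frac{ds}{s}\int_{|z|<s}\gamma_\xi^*\alpha\Big)d\mu(\xi).$$
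This is finite, because the flow is continuous on $U\times\C$. From now on $R\ge1$, and constants are independent of $R$.

By Jensen's formula, $T_\alpha$ depends only on the class of $\alpha$, up to $O(1)$. If $\alpha+dd^c\phi\ge0$ with $\phi\le0$ quasi-plurisubharmonic, the same formula gives $T_\alpha\ge\langle\phi\rangle_0>-\infty$. Hence
\begin{equation}\label{eq:order}
\alpha\preceq\alpha'\quad\Longrightarrow\quad T_\alpha\le T_{\alpha'}+O(1).
\end{equation}

Set $\lambda(\xi,z):=|\Phi_z(\xi)|$, and define $j(\xi,z)>0$ by $\Phi_z^*\mu=j^2\mu$. For fixed $\xi$, these are the norms of nowhere vanishing holomorphic sections of $\gamma_\xi^*\sG$ and $\gamma_\xi^*K_P^{-1}$. Therefore
\begin{equation}\label{eq:jensen}
\langle\log\lambda\rangle=T_{K_\sG}+O(1),\qquad\langle\log j\rangle=T_{K_P}+O(1).
\end{equation}
Both quantities are bounded below, by \eqref{eq:order}. Finally put
$$\Lambda:=\langle|\log\lambda|\rangle,\qquad m:=\langle-\log|\sigma|\rangle\ge0 .$$

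\medskip
\noindent\textit{Step 2. The volume estimate.}
For small $\varepsilon>0$, the measure
$$|\sigma|^{-2\varepsilon}\big(1+\big|\log|\xi|\big|\big)^{-2}\mu$$
has finite total mass on $G$. For each $z$, the map $\Phi_z$ is injective on $U$ and locally biholomorphic near $U$. A change of variables gives
$$\int_Uj^2\,|\sigma|^{-2\varepsilon}\,(1+|\log\lambda|)^{-2}\,d\mu\le C\qquad\text{for all }z\in\C .$$
Using the concavity of the logarithm twice, together with \eqref{eq:jensen}, we obtain
\begin{equation}\label{eq:volume}
T_{K_P}+\varepsilon m\le\log(1+\Lambda)+O(1).
\end{equation}
In particular $m\le C\log(2+\Lambda)$.

\medskip
\noindent\textit{Step 3. A differential inequality.}
The spherical derivative of $u\circ\gamma_\xi$ is
$$h=\frac{\lambda\,|\sigma|}{|s_0|^2+|s_1|^2}\ \ge\ \lambda|\sigma| .$$
Since $\langle\log\lambda\rangle$ is bounded below,
$$\Lambda=2\langle\log^+\lambda\rangle-\langle\log\lambda\rangle\le\log\big(1+\langle h^2\rangle\big)+2m+O(1).$$
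By Step 2, the term $2m$ can be absorbed into the left-hand side. Thus
\begin{equation}\label{eq:speed}
\Lambda\le C\log\big(2+\langle h^2\rangle\big).
\end{equation}

Let
$$S(R):=2\int_0^R\frac{ds}{s}\int_0^s\langle h^2\rangle_\rho\ \rho\,d\rho$$
be the mean over $U$ of the Ahlfors--Shimizu characteristics of the functions $u\circ\gamma_\xi$. Jensen's formula for $\frac12\log(|s_0|^2+|s_1|^2)$ gives $S\le T_{c_1(\sL)}+O(1)$, so $S$ is finite. By \eqref{eq:order}--\eqref{eq:speed},
$$S\le d\,(T_{K_P}+T_{K_\sG})+O(1)\le C(1+\Lambda)\le C\log\big(2+\langle h^2\rangle\big).$$

The function $y(t):=S(e^t)$ is convex and strictly increasing, so it tends to infinity. Its derivative is locally absolutely continuous, and $y''=2e^{2t}\langle h^2\rangle$ almost everywhere. The last inequality therefore gives $y''\ge y^2$ for almost all large $t$. Multiplying by $y'$ and integrating, we get $y'\ge c\,y^{3/2}$ for large $t$. Then $y$ becomes infinite in finite time, a contradiction.
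\end{proof}

\begin{cor}\label{cor:tangent}
In Setup \ref{setup}, suppose that $X$ is not uniruled. Let $\sL$ be a line bundle such that $d(K_X+K_\sF)-c_1(\sL)$ is pseudo-effective for some $d>0$. If $u$ is a ratio of two nonzero sections of $\sL$, then $du$ vanishes on $\sE$. In particular $K_X+K_\sF$ is not big, and $X$ is not of general type.
\end{cor}

\begin{proof}
By Lemma \ref{lem:nef} and Corollary \ref{cor:geodesic}, Proposition \ref{prop:integrals} applies to $(P,\sG)$ and $p^*\sL$. This proves the first assertion. If $K_X+K_\sF$ were big, we could take $\sL$ very ample and conclude that $\sE=0$.
\end{proof}

\section{The nef reduction map}\label{sec:nef}

In Setup \ref{setup}, the nef divisor $K_\sF$ has a \emph{nef reduction} \cite{BCE}. This is an almost holomorphic fibration $g\colon X\map W$ with two properties. First, $K_\sF$ is numerically trivial on its general fibers. Second, $K_\sF\cdot C>0$ for every curve $C$ that passes through a very general point and is not contracted by $g$.

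\begin{prop}\label{prop:nef}
In Setup \ref{setup}, suppose that $X$ is not uniruled. If $\sF\cap T_{X/W}\ne0$, then $\sF\subseteq T_{X/W}$.
\end{prop}

\begin{proof}
Shrink $W$ so that it is smooth and $g$ is smooth and proper over it, with non-uniruled fibers $Z=Z_w$ on which $K_\sF\equiv0$. Then $\sF|_Z$ is numerically flat. By Theorem \ref{thm:simpson}, the differential of $g$ gives an exact sequence of numerically flat bundles
$$0\to\sF_Z\to\sF|_Z\to S_w\otimes\sO_Z\to0,$$
where $\sF_Z:=\sF|_Z\cap T_Z$ and $S_w$ is a linear subspace of $T_wW$. By Theorem \ref{thm:PT}, the bundle $\sF_Z$ is hermitian flat and is a direct summand of $T_Z$. Let
$$\delta_w\colon S_w\to H^1(Z,\sF_Z)$$
be the connecting map. Its composition with $H^1(Z,\sF_Z)\to H^1(Z,T_Z)$ is the restriction to $S_w$ of the Kodaira--Spencer map $\kappa_w$.

After shrinking $W$ again, we may assume that $\dim S_w$, $h^0(Z,\sF|_Z)$ and $h^0(Z,\sF_Z)$ are constant. We have $\sF_Z\ne0$ by hypothesis. Suppose, for a contradiction, that $S_w\ne0$.

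\medskip
\noindent\textit{Step 1. The map $\delta_w$ is not injective.}
Assume that it is. Then $\sF_Z$ is the largest semisimple subobject of $\sF|_Z$. Identify the fibers differentiably over a small ball $B\subseteq W$, and let $\mathbb{F}_w$ be the local system attached to $\sF|_{Z_w}$.

The bundle of algebras $\mathscr{E}nd(\sF)$ is numerically flat on all of $X$. By Theorem \ref{thm:simpson}, the local system of algebras $\operatorname{End}(\mathbb{F}_w)$ is the restriction of a local system on $X$, so it does not depend on $w\in B$. Hence $\mathbb{F}_w\cong\mathbb{F}_{w_0}\otimes\chi_w$ for a fixed $w_0$ and some character $\chi_w$. Each $\mathbb{F}_w$ has a nonzero trivial quotient, so $\chi_w^{-1}$ is one of the finitely many Jordan--H\"older factors of $\mathbb{F}_{w_0}$. After replacing $B$ by a smaller ball, there are therefore a local system $\mathbb{F}$ and a dense subset $B'\subseteq B$ such that $\mathbb{F}_w\cong\mathbb{F}$ for all $w\in B'$.

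Let $\mathbb{U}$ be the largest semisimple subsystem of $\mathbb{F}$. It is unitary, and $\mathbb{F}/\mathbb{U}$ is trivial. Let $\Gamma\subseteq H^1(Z,\mathbb{U})$ be the image of the connecting map of this extension. For $w\in B'$, Theorem \ref{thm:simpson} gives $\mathbb{U}\otimes\sO_{Z_w}\cong\sF_{Z_w}$ and
$$\Gamma=\delta_w(S_w)\subseteq H^{0,1}(Z_w,\mathbb{U}).$$

The spaces $H^1(Z_w,\mathbb{U})$ form a complex variation of Hodge structure of weight $1$ over $B$. An ample class on $X$ polarizes it by a flat hermitian form $Q$. For this form, $H^{1,0}$ and $H^{0,1}$ are orthogonal and definite.

Fix $w\in B'$, and choose a projection $T_{Z_w}\to\sF_{Z_w}$. It is an element of $H^{1,0}(Z_w,\mathbb{U})$, which we extend to a holomorphic section $\eta$ of the Hodge bundle $H^{1,0}$ near $w$. We have $Q(\eta,\Gamma)=0$ at the points of $B'$, and hence identically. So $Q(\partial_\zeta\eta,\Gamma)=0$ for every $\zeta\in S_w$.

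By Griffiths' formula, the $(0,1)$-part of $\partial_\zeta\eta$ is, up to sign,
$$\eta(\kappa_w(\zeta))=\delta_w(\zeta)\in\Gamma .$$
It follows that $Q(\delta_w(\zeta),\delta_w(\zeta))=0$, and hence $\delta_w(\zeta)=0$. This contradicts injectivity.

\medskip
\noindent\textit{Step 2. Construction of a $K_\sF$-trivial curve.}
Let $w$ be very general. By Step 1, some section of $\sF|_Z$ has nonzero image in $S_w$. By Grauert's theorem, it extends to a section of $\sF$ on a neighborhood of $Z$. The flow of this vector field preserves $\sF$ and moves $Z$ onto other fibers of $g$.

Consider the closed subset
$$\mathcal{M}:=\{\phi\in\operatorname{Hom}(Z,X)\mid d\phi(\sF_Z)\subseteq\phi^*\sF\}.$$
For $\phi$ near the inclusion $\iota$, the map $g\circ\phi$ is constant on $Z$. The flow gives an analytic arc in $\mathcal{M}$ through $\iota$ along which this constant varies. Since $\mathcal{M}$ is locally of finite type, there is also a smooth connected algebraic curve $C^\circ\to\mathcal{M}$ through $\iota$ along which it varies.

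Let $C$ be the smooth compactification of $C^\circ$. The indeterminacy locus of the evaluation map $Z\times C\map X$ has codimension at least $2$. For very general $z\in Z$, this map is therefore a morphism near $\{z\}\times C$. Let $\nu\colon C\to X$ be its restriction to that curve. Differentiating along $Z$ gives a nonzero morphism
$$(\sF_Z)_z\otimes\sO_C\to\nu^*\sF .$$
The bundle $\nu^*\sF$ is semistable by Theorem \ref{thm:JR}, so $K_\sF\cdot\nu(C)\le0$. But $\nu(C)$ passes through the very general point $z$ and is not contracted by $g$. This contradicts the defining property of the nef reduction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:parabolic}}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Apply Lemma \ref{lem:abundance} with $M=K_\sF$ and $N=0$. By part (3) of that lemma and Corollary \ref{cor:tangent}, the bundle $\sE$ is tangent to the fibers of $h\circ\varphi$. By parts (1) and (2), $K_\sF$ is numerically trivial on a resolution of a general fiber of $h\circ\varphi$. These fibers are therefore contracted by the nef reduction $g\colon X\map W$ of $K_\sF$. Thus $\sE\subseteq T_{X/W}$, and Proposition \ref{prop:nef} gives $\sF\subseteq T_{X/W}$.

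By \cite{Bo}, there is a rational fibration $f\colon X\map Y$, constant along the leaves, whose very general fiber $V$ is the Zariski closure of a leaf. The variety $V$ lies in a general fiber $Z$ of $g$. There $\sF$ is numerically flat, and $Z$ is not uniruled. By Theorem \ref{thm:PT}, $V$ is the image of an abelian variety $A$ contained in a finite \'etale cover of $Z$, and the foliation is linear on $A$.

One leaf of this linear foliation is Zariski dense in $A$, hence all are. So $V$ contains no nonempty proper Zariski closed union of leaves. Because $\sF$ is regular, the singular locus of $V$ and the indeterminacy locus of $f$ are unions of leaves. It follows that $V$ is smooth, that $A\to V$ is \'etale, and that $f$ is almost holomorphic.

Every smooth compact fiber $V'$ of $f$ over a general point now has $c_1(V')=0$ and $c_2(V')=0$ in real cohomology, and $K_\sF|_{V'}\equiv0$. By Yau's theorem, $V'$ is an \'etale quotient of an abelian variety. The pull-back of $\sF$ to this abelian variety is numerically flat, and hence linear.
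\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:parabolic}]
By Lemma \ref{lem:brunella}, Proposition \ref{prop:integrals} applies with $(P,\sG)=(X,\sF)$. Since $K_X$ and $K_\sF$ are pseudo-effective, this gives (1).

We turn to (2). Almost every leaf misses a given subvariety of codimension at least $2$, so $\sF$ remains parabolic on any modification of $X$. We may thus assume that $K_\sF\equiv M+N$, with $M$ nef and $N$ effective. Let $\varphi\colon X\map X'$ and $h\colon X'\to Y$ be given by Lemma \ref{lem:abundance}. By Proposition \ref{prop:integrals}, the induced foliation on $X'$ is tangent to the fibers of $h$. A general fiber $Z$ is klt with $K_Z\equiv0$, and the foliation induced on $Z$ has numerically trivial canonical class.

By the decomposition theorem \cite[Theorem 1.5]{HP}, $Z$ has a quasi-\'etale cover $A\times\prod_iZ_i$. Here $A$ is an abelian variety and the $Z_i$ are irreducible Calabi--Yau or symplectic varieties. Each $T_{Z_i}$ is stable of slope $0$ and has rank at least $2$ \cite{GGK}.

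On this cover, the foliation is a rank $1$ subsheaf of the tangent sheaf with $c_1\equiv0$. Restricting to general slices shows that it maps to zero in each $T_{Z_i}$. So it lies in the trivial summand coming from $T_A$. Having $c_1\equiv0$, it is generated by a constant vector field on $A$. The images in $X$ of the general slices $A\times\{z\}$ are the required subvarieties.
\end{proof}

In codimension $1$, the base in Theorem \ref{thm:main} is a point or a curve. In higher codimension it is unrestricted, and so is the numerical dimension of $K_\sF$.

\begin{exmp}
Let $Y$ be a non-uniruled projective manifold with a globally generated line bundle $\sL$. Let $A$ be an abelian variety of dimension $r\cdot h^0(Y,\sL)$. Then $(\sL^*)^{\oplus r}$ is a subbundle of $\operatorname{Lie}(A)\otimes\sO_Y$. Its pull-back to $Y\times A$ is a regular, numerically projectively flat foliation, whose canonical class is the pull-back of $r\,c_1(\sL)$.
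\end{exmp}

We do not classify projectively flat foliations on uniruled manifolds. Corollary \ref{cor:geodesic} still applies to them, but the last example shows that they need not be families of numerically flat foliations.

\begin{exmp}\label{ex:uniruled}
Let $r\ge1$, and let $A$ be a simple abelian variety of dimension $2r-1$. Identify $\C^r$ and $\operatorname{Lie}(A)$ with the spaces of polynomials in one variable of degrees less than $r$ and $2r-1$. Let $q\colon\C^r\to\operatorname{Lie}(A)$ be the squaring map. Its differential $dq_x(y)=2xy$ is injective for $x\neq0$.

On $X:=\PP^r\times A$, with homogeneous coordinates $x_0,\dots,x_r$, consider the morphism
$$\sO_{\PP^r}(-1)^{\oplus r}\to T_X,\qquad e_i\mapsto\Big(x_0^2\frac{\partial}{\partial x_i},\ \frac{\partial q}{\partial x_i}(x_1,\dots,x_r)\Big).$$
The first component is injective at points where $x_0\ne0$, and the second is injective at points where $x_0=0$. So the image $\sF$ is a subbundle. Over $\C^r=\{x_0=1\}$, it is tangent to the graphs of the maps $x\mapsto a+\exp q(x)$, for $a\in A$. Hence $\sF$ is a regular, numerically projectively flat foliation, and $K_\sF\not\equiv0$.

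Let $V$ be the Zariski closure of one of these graphs. It is invariant and surjects onto $\PP^r$. For $x$ in the hyperplane $\{x_0=0\}$, the foliation is linear on $\{x\}\times A$. Since $A$ is simple, $V$ contains $\{x\}\times A$. Thus the irreducible variety $V$ strictly contains the divisor $\{x_0=0\}\times A$, and so $V=X$.
\end{exmp}

\end{document}
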